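# Commutative rings of difference operators of arbitrary rank, and the Krichever–Novikov conjecture on types

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all commutative rings of scalar difference operators that contain one two-sided operator with nowhere vanishing extreme coefficients. There is no restriction on the rank, the singularities of the spectral curve or the number of points at infinity. In particular, the one-point theorem of Krichever and Novikov becomes an exact bijection, and we determine which sheaves occur in it. We also determine all possible types of commuting pairs. This disproves a conjecture of Krichever and Novikov and proves its correct form.

## 1. Introduction

Let $\mathcal D$ be the algebra of finite sums $L=\sum_p u_p(n)T^p$, where $u_p:\mathbb Z\to\mathbb C$ and $(Ty)_n=y_{n+1}$. Call $L$ *regular of order* $(N_+,N_-)$ if
$$L=\sum_{p=-N_-}^{N_+}u_p(n)T^p,\qquad N_\pm\ge1,\qquad u_{N_+}(n)\,u_{-N_-}(n)\ne0\quad\text{for all }n.$$
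*Gauge equivalence* is conjugation by a nowhere vanishing sequence. A sheaf on a projective curve is *acyclic* if $H^0=H^1=0$.

### 1.1. Previous results

Krichever [Kr] and Mumford [Mu] classified the rings of rank one with two points at infinity.

Krichever and Novikov [KN1, Theorem 2] found the one-point construction of rank $l$. Its input is a smooth pointed curve, generic Tyurin parameters of a vector bundle, and generic functional parameters. To a function whose only pole is at the marked point and has order $\tau$, it assigns an operator of order $(a\tau,b\tau)$, where $a+b=l$.

The most general results I know are in [KN3, §2], announced in [KN1, KN2]. That paper treats the direct and inverse problems *in general position*, for rank one with several points and for maximal rank with one or two points. It states that the classification problem "in its full generality has not been solved yet". In §2.4 it conjectures a list of the possible types of pairs with separated infinities, and realizes the types $(r;r)$.

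Later work of Mauleshova and Mironov gives explicit rank two operators [MM1] and spectral data for one-sided operators, which contain no negative powers of $T$ [MM2].

### 1.2. The classification

Let $A$ be a commutative $\mathbb C$-algebra and $\lambda\in A$. A *realization* of $(A,\lambda)$ is an injective homomorphism $A\to\mathcal D$, $f\mapsto L_f$, such that $L_\lambda$ is regular. Nothing is assumed about the other $L_f$.

Put $\mathbb K=\mathbb C((\lambda^{-1}))$ and $\mathbb O=\mathbb C[[\lambda^{-1}]]$. A *lattice* in a $\mathbb K$-space is a finitely generated $\mathbb O$-submodule that spans it. A *spectral datum* consists of the objects (S1)–(S3), subject to (S4).

- **(S1)** A faithful $A$-module $V$, free of finite rank over $\mathbb C[\lambda]$.
- **(S2)** A splitting $\hat V:=V\otimes_{\mathbb C[\lambda]}\mathbb K=W^+\oplus W^-$ into $A$-stable $\mathbb K$-subspaces of dimensions $N_\pm\ge1$.
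- **(S3)** Lattices $\Lambda_n^\pm\subset W^\pm$, $n\in\mathbb Z$, with $\lambda\Lambda^\pm_n=\Lambda^\pm_{n\pm N_\pm}$ and with inclusions $\Lambda_n^+\subset\Lambda_{n+1}^+$, $\Lambda^-_n\supset\Lambda^-_{n+1}$ of codimension one over $\mathbb C$.
- **(S4)** $\hat V=V\oplus\Lambda_n$ for all $n$, where $\Lambda_n=\Lambda_n^+\oplus\Lambda_n^-$.

By (S1), $A$ is finite and torsion-free over $\mathbb C[\lambda]$. Thus $V$ is a sheaf on the curve $\operatorname{Spec}A$, which may be singular, reducible or non-reduced. Condition (S4) says that its extensions to infinity by the lattices $\Lambda_n$ are acyclic, as in Mumford's rank one theorem.

**Theorem 1.** *Gauge classes of realizations of $(A,\lambda)$ are in bijection with isomorphism classes of spectral data. For a given datum, $V\cap(\Lambda^+_{n+1}\oplus\Lambda^-_n)$ is a line $\mathbb Ce_n$, and $L_f=\sum u_pT^p$ is determined by $fe_n=\sum_pu_p(n)e_{n+p}$. For $p,q\ge1$,*
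$$L_f\text{ is regular of order }(p,q)\iff f\Lambda_n^+=\Lambda^+_{n+p}\ \text{ and }\ f\Lambda^-_n=\Lambda^-_{n-q}\ \text{ for all }n.\tag{1}$$

### 1.3. The one-point theorem

Let $X$ be an integral projective curve, $P$ a smooth point with local parameter $z$, and $A=\mathcal O(X\setminus P)$. Write $\tau(f)$ for the pole order at $P$. For $a,b\ge1$, an *$(a,b)$-realization* is a homomorphism $A\to\mathcal D$ such that $L_f$ is regular of order $(a\tau(f),b\tau(f))$ for every nonconstant $f$.

Let $F$ be a torsion-free coherent sheaf of rank $l$. A *frame* is a $\mathbb C[[z]]$-basis $v=(v_1,\dots,v_l)$ of the completed stalk $\hat F_P$. For $\nu\in\mathbb Z^l$, let $F(v,\nu)$ be the sheaf that equals $F$ away from $P$ and has completed stalk $\bigoplus_i z^{-\nu_i}\mathbb C[[z]]v_i$. Put
$$[k]_a=\big(\lfloor (k+a-i)/a\rfloor\big)_{i=1,\dots,a}\in\mathbb Z^a .$$
The entries of $[k]_a$ sum to $k$. Let $I_a\subset GL_a(\mathbb C[[z]])$ consist of the matrices that are upper triangular at $z=0$. *Very general* means outside countably many proper algebraic subsets.

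**Theorem 2.**

1. *Every commutative subalgebra $\mathcal R\ne\mathbb C$ of $\mathcal D$ whose nonscalar elements are all regular is the image of an $(a,b)$-realization, for some $X,P,a,b$.*
2. *Gauge classes of $(a,b)$-realizations are in bijection with isomorphism classes of pairs $(F,\ v\bmod I_a\times I_b)$, where $F$ is torsion-free of rank $a+b$ and $F\big(v,([n]_a,[-n]_b)\big)$ is acyclic for all $n\in\mathbb Z$.*
3. *A torsion-free sheaf $F$ of rank $a+b$ occurs in part 2 if and only if it is acyclic. In that case a very general frame works.*

In a rational trivialization of $F$, the sections $e_n$ form a vector Baker–Akhiezer function $\psi_n$ with $L_f\psi=f\psi$. So Theorem 2 extends [KN1, Theorem 2], where $(a,b)=(l-j+1,j-1)$, to every integral curve and every acyclic sheaf. The sheaf need not be stable or locally free. The theorem also gives a converse with no assumption of general position.

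### 1.4. Which multiplicities occur

Let $A\neq0$ be reduced, finite and torsion-free over $\mathbb C[\lambda]$. Let $X_c$ be the smooth projective models of the components of $\operatorname{Spec}A$. Let $\mathcal P$ be the set of poles of $\lambda$ on them, with orders $k_P$. Then $A\otimes\mathbb K=\prod_{P\in\mathcal P}\mathbb C((z_P))$. A realization therefore has *multiplicities* $a_P,b_P\geq 0$, defined by
$$W^+\cong\bigoplus_P\mathbb C((z_P))^{a_P},\qquad W^-\cong\bigoplus_P\mathbb C((z_P))^{b_P}.$$

**Theorem 3.** *Nonnegative integers $(a_P,b_P)_{P\in\mathcal P}$ are the multiplicities of a realization of $(A,\lambda)$ if and only if both of the following hold.*

1. *On each $X_c$, the sum $a_P+b_P$ is a constant $l_c\ge1$.*
2. *The numbers $N_c^+=\sum_{P\in X_c}k_Pa_P$ and $N^-_c=\sum_{P\in X_c}k_Pb_P$ are positive, and $N_c^+/N_c^-$ does not depend on $c$.*

### 1.5. Types of commuting pairs

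Let $L,B$ be commuting regular operators of orders $(r_+n_+,r_-n_-)$ and $(r_+m_+,r_-m_-)$, where $\gcd(n_\pm,m_\pm)=1$. Apply Theorem 1 to $\mathbb C[L,B]$ with distinguished element $E=L$.

By (1), $B^{n_\pm}E^{-m_\pm}$ maps $\Lambda_0^\pm$ onto itself. So every eigenvalue of $B$ on $W^\pm$ is a Puiseux series with leading term $cE^{m_\pm/n_\pm}$, $c\neq0$. The size of its Galois orbit is therefore divisible by $n_\pm$.

For $(a,b)\ne(0,0)$, count the distinct eigenvalues that have algebraic multiplicity $a$ on $W^+$ and $b$ on $W^-$. Divide this count by $n_+$ if $a>0$, and by $n_-$ otherwise. Call the resulting function $s(a,b)$ the *type* of the pair. It satisfies
$$\sum a\,s(a,b)=r_+,\qquad \sum b\,s(a,b)=r_-,\tag{2}$$
$$s(a,b)=0\ \text{ for }ab>0,\quad\text{unless }(n_+,m_+)=(n_-,m_-).\tag{3}$$

Call the pair *irreducible* if there is no proper nonempty $S\subset\mathbb Z$ such that the matrix entries $L_{nm}$ and $B_{nm}$ vanish for all $n\in S$, $m\notin S$. This excludes the block-diagonal and Jordan-cell forms that are excluded in [KN3, §2.1].

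**Theorem 4.** *Fix $r_\pm,n_\pm,m_\pm$. A function $s$ with values in $\mathbb Z_{\ge0}$ satisfying (2) and (3) is the type of a commuting pair of these orders if and only if*
$$\frac1{r_+}\sum_{a+b=\mu}a\,s(a,b)=\frac1{r_-}\sum_{a+b=\mu}b\,s(a,b)\qquad\text{for every }\mu\ge1.\tag{4}$$
*If $n_\pm,m_\pm\ge3$, the pair can be chosen irreducible.*

The spaces $\mathcal L_\pm$ of formal solutions in [KN3, §2.2] are dual to $W^\pm$ after extension of scalars: a solution $\Phi$ is the functional $e_n\mapsto\Phi_n$. The infinities are *separated* if $s(a,b)=0$ whenever $ab>0$. The type in the sense of [KN3, §2.4] is then the pair of partitions of $r_+$ and $r_-$ in which the part $\mu$ occurs $s(\mu,0)$ and $s(0,\mu)$ times, respectively.

Krichever and Novikov observed that the two partitions have the same *set* of parts. They conjectured that "there are no more constraints".

**Corollary.** *This conjecture is false. Two partitions of $r_+$ and $r_-$ form the type of an irreducible pair with separated infinities if and only if*
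$$s(\mu,0)/r_+=s(0,\mu)/r_-\qquad\text{for all }\mu.$$
*In particular, for $r_+=r_-$ the partitions must be equal. The types $(2,1;\,2,1,1)$ and $(2,1,1,1;\,2,2,1)$ do not occur for any pair.*

### 1.6. Methods and scope

The use of the module $V$ goes back to Drinfeld [Dr] and Mumford [Mu]. Condition (S4) is modelled on the Sato Grassmannian, which Mulase [Ml] used to classify commuting differential operators. Lemma 6 rests on the standard closure order of Schubert cells in the affine Grassmannian. Section 6.3 uses a binary Darboux transformation, a relative of the double commutation method [GT]. Apart from standard facts about curves, everything needed is proved below.

Rings with no regular element, such as those of [MM2], are not treated.

## 2. Proof of Theorem 1

**From operators to data.** Regard operators as band matrices, $L_{n,n+p}=u_p(n)$. They act on the right on finitely supported row vectors. These vectors form a faithful $A$-module $V=\bigoplus_n\mathbb Ce_n$, with $fe_n=\sum_m(L_f)_{nm}e_m$.

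Let $(N_+,N_-)$ be the order of $L_\lambda$, and put
$$V_j=\langle e_k:-jN_-\le k<jN_+\rangle.$$
For $j\ge1$, the map $\lambda:V_j/V_{j-1}\to V_{j+1}/V_j$ consists of two triangular blocks. Their diagonal entries are extreme coefficients of $L_\lambda$, so the map is bijective. Hence $V=\bigoplus_{j\ge0}\lambda^jV_1$, which gives (S1).

Define spaces of formal series
$$\Lambda_n^+=\Big\{\sum_{k<n}c_ke_k\Big\},\qquad \Lambda_n^-=\Big\{\sum_{k\ge n}c_ke_k\Big\},\qquad W^\pm=\bigcup_n\Lambda_n^\pm .$$
Band matrices act on $W^\pm$ continuously for these filtrations.

Criterion (1) holds for these spaces. If $L_f$ is regular, the equalities follow by solving triangular systems recursively. Conversely, the equalities force $fe_n$ to have highest index exactly $n+p$ and lowest index exactly $n-q$.

In particular $\lambda$ is bijective on $W^\pm$, and power series in $\lambda^{-1}$ act there. So $W^\pm$ is a $\mathbb K$-space on which $A$ acts linearly. By successive approximation, any lift of a basis of $\Lambda_n^\pm/\lambda^{-1}\Lambda_n^\pm$ is an $\mathbb O$-basis of $\Lambda^\pm_n$. Thus $\Lambda_n^\pm$ is a lattice of rank $N_\pm$.

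Embed $V$ diagonally in $W^+\oplus W^-$. The standard basis of $V_1$ maps to a basis of $\lambda\Lambda_0/\Lambda_0$, hence to a $\mathbb K$-basis of $W^+\oplus W^-$. Therefore $\hat V=W^+\oplus W^-$, and (S2), (S3) hold. Finally, the $e_k$, $k\in\mathbb Z$, map to a basis of $W^+/\Lambda_n^+\oplus W^-/\Lambda_n^-$. This is (S4).

**From data to operators.** For $m\le n$ put $V_{m,n}=V\cap(\Lambda_n^+\oplus\Lambda_m^-)$. By (S4) at $m$ and at $n$, both projections
$$V_{m,n}\to\Lambda^+_n/\Lambda^+_m,\qquad V_{m,n}\to\Lambda_m^-/\Lambda_n^-$$
are isomorphisms. So $V_{n,n+1}$ is a line $\mathbb Ce_n$, and the components of $e_n$ satisfy
$$e_n^+\in\Lambda^+_{n+1}\setminus\Lambda^+_n,\qquad e_n^-\in\Lambda_n^-\setminus\Lambda^-_{n+1}.\tag{5}$$
It follows that $e_m,\dots,e_{n-1}$ is a basis of $V_{m,n}$. These spaces exhaust $V$, so $(e_n)$ is a basis of $V$.

Let $f\in A$. It maps each lattice of a chain into some lattice of the same chain. By the periodicity in (S3), there are $p,q\ge0$ with $f\Lambda_n^+\subset\Lambda^+_{n+p}$ and $f\Lambda_n^-\subset\Lambda^-_{n-q}$ for all $n$. Hence $fe_n\in V_{n-q,n+p+1}$, and the matrix $L_f$ of $f$ lies in $\mathcal D$. The map $f\mapsto L_f$ is a homomorphism because $A$ is commutative. It is injective because $V$ is faithful.

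By (5) and the completeness of lattices, each element of $\Lambda_n^+$ is uniquely a series $\sum_{k<n}c_ke_k^+$, and similarly for $\Lambda^-_n$. So the given chains are the chains of formal series attached to the operators $L_f$. Hence (1) applies, and $L_\lambda$ is regular.

This also shows that the two constructions are mutually inverse. The only choice made was the scaling of each $e_n$, which is gauge equivalence. ∎

## 3. A balance law

**Lemma 5.** *Fix a spectral datum. Let $U\subset V\otimes\mathbb C(\lambda)$ be a $\mathbb C(\lambda)$-subspace such that $\hat U:=U\otimes\mathbb K$ splits as $U^+\oplus U^-$ with $U^\pm\subset W^\pm$. Then*
$$\frac{\dim_{\mathbb K} U^+}{N_+}=\frac{\dim_{\mathbb K} U^-}{N_-}.$$

*Proof.* The module $V_U=V\cap U$ is free over $\mathbb C[\lambda]$ and spans $U$. For a lattice $\Lambda\subset\hat U$, put
$$\chi(\Lambda)=\dim_{\mathbb C}(V_U\cap\Lambda)-\dim_{\mathbb C}\hat U/(V_U+\Lambda).$$
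This is the Euler characteristic of a vector bundle on $\mathbb P^1$. It is finite, and $\chi(\Lambda')-\chi(\Lambda)=\dim_{\mathbb C}\Lambda'/\Lambda$ when $\Lambda\subset\Lambda'$.

For $n=kN_+N_-$ we have
$$\Lambda_n\cap\hat U=\lambda^{kN_-}(\Lambda_0^+\cap U^+)\oplus\lambda^{-kN_+}(\Lambda_0^-\cap U^-).$$
Therefore
$$\chi(\Lambda_n\cap\hat U)=\chi(\Lambda_0\cap\hat U)+k\,(N_-\dim U^+-N_+\dim U^-).$$
By (S4), $V_U\cap\Lambda_n=0$. So the left side is at most $0$ for every $k\in\mathbb Z$, and the coefficient of $k$ must vanish. ∎

## 4. A vanishing lemma

Let $X$ be an integral projective curve, $\mathcal P$ a nonempty finite set of smooth points, and $F$ a torsion-free sheaf of rank $l$. The groups $H^0(F)$ and $H^1(F)$ are the kernel and cokernel of
$$H^0(X\setminus\mathcal P,F)\longrightarrow\bigoplus_{P\in\mathcal P}\hat F_P[z_P^{-1}]/\hat F_P .\tag{6}$$

Given a system $v$ of frames at the points of $\mathcal P$ and vectors $\nu=(\nu_P)$, define $F(v,\nu)$ as in §1.3. Call $\nu$ *good* if $F(v,\nu)$ is acyclic for some $v$. Write $|\nu_P|$ for the sum of the entries of $\nu_P$. Call a vector *level* if its entries differ by at most $1$.

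**Lemma 6.**

1. *Given countably many good $\nu$, a very general $v$ makes all the sheaves $F(v,\nu)$ acyclic. Such $v$ exist.*
2. *Suppose that $\nu'$ is good, each $\nu'_P$ is level, and $|\nu_P|=|\nu'_P|$ for all $P$. Then $\nu$ is good.*

*Proof.* Take $d$ so large that $H^0(F(-d\mathcal P))=H^1(F(d\mathcal P))=0$. A sheaf between $F(-d\mathcal P)$ and $F(d\mathcal P)$ determines a subspace of the finite-dimensional space $F(d\mathcal P)/F(-d\mathcal P)$. The sheaf is acyclic exactly when this subspace is complementary to $H^0(F(d\mathcal P))$. So acyclicity is a Zariski open condition in a Grassmannian.

(1) For fixed $\nu$ and large $d$, the subspace depends algebraically on finitely many Taylor coefficients of $v$, taken relative to fixed frames. For each good $\nu$ there is thus a nonzero polynomial in these coefficients whose nonvanishing implies acyclicity. All these polynomials are defined over one countable subfield of $\mathbb C$. Taylor coefficients that are algebraically independent over this subfield give frames at which none of the polynomials vanishes.

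(2) Permuting the entries of a vector $\nu_P$ does not affect goodness. If $\nu_P$ has entries $p\ge q+2$, replace them by $p-1$ and $q+1$. This lowers the sum of squares, so finitely many such moves lead to $\nu'$, up to permutations. It suffices to show that if the result of one move is good, then so is the original.

Take frames that give an acyclic sheaf after the move. Let $v_1,v_2$ be the two frame vectors involved. Keep the other summands fixed, and consider the $\mathbb C[[z]]$-modules
$$\Lambda(t)=\big\langle z^{-(p-1)}v_1,\ \ z^{-(q+1)}v_2+t\,z^{-p}v_1\big\rangle,\qquad t\in\mathbb C.$$
These are the images of $\Lambda(0)$ under a one-parameter unipotent group, so they form an algebraic family in the Grassmannian. The sheaf is acyclic for $t=0$, hence also for some $t\ne0$. For $t\neq0$,
$$\Lambda(t)=\langle z^{-p}v_1',\ z^{-q}v_2\rangle,\qquad v_1'=tv_1+z^{p-q-1}v_2 .$$
Replacing $v_1$ by $v_1'$ gives a frame. So the original $\nu$ is good. ∎

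## 5. Proofs of Theorems 2 and 3

### Proof of Theorem 2

(1) Products of regular operators are regular, so $\mathcal R$ is a domain. Fix a nonscalar $\lambda\in\mathcal R$. By Theorem 1, $\mathcal R$ is finite over $\mathbb C[\lambda]$. Complete $\operatorname{Spec}\mathcal R$ to a projective curve $X$ by adding a finite set $\mathcal P$ of smooth points, the poles of $\lambda$.

Let $(\deg_+f,\deg_-f)$ be the order of $f$, with $\deg_\pm=0$ on nonzero scalars. The functions $-\deg_\pm$ extend to integer-valued valuations of $\mathbb C(X)$ that are negative on $\lambda$. Hence $\deg_+$ and $\deg_-$ are $a$ and $b$ times the pole orders at some points $P_+,P_-\in\mathcal P$, with $a,b\ge1$.

Suppose $\mathcal P$ contained a point $Q\ne P_+$. Riemann–Roch would give a nonconstant $f\in\mathcal R$ whose only pole is $Q$. Then $\deg_+f\le0$, contradicting regularity. So $\mathcal P$ is a single point.

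(2) Fix a nonconstant $\lambda\in A$. Then $A\otimes\mathbb K=\mathbb C((z))$. We may take $z=f/h$ with nonconstant $f,h\in A$ and $\tau(h)=\tau(f)+1$. For an $(a,b)$-realization, (1) gives
$$z\Lambda_n^+=\Lambda^+_{n-a},\qquad z\Lambda_n^-=\Lambda^-_{n+b}.\tag{7}$$
Since $\mathbb C[[z]]=\mathbb O[z]$, the lattices $\Lambda_n^\pm$ are free $\mathbb C[[z]]$-modules of ranks $a$ and $b$. Conversely, by (1), a spectral datum whose lattices satisfy (7) gives an $(a,b)$-realization.

The pair $(V,\Lambda_0)$ is the same as a torsion-free sheaf $F$ of rank $a+b$ on $X$. Chains satisfying (7) are the same as a splitting $\hat F_P=\Lambda_0^+\oplus\Lambda_0^-$ together with complete flags in $\Lambda_0^\pm/z\Lambda_0^\pm$. This is a frame $v$ modulo $I_a\times I_b$.

In these terms $\Lambda_n$ is the completed stalk of $F(v,([n]_a,[-n]_b))$. By (6), condition (S4) is the acyclicity of these sheaves. Now apply Theorem 1.

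(3) Necessity is the case $n=0$. Conversely, if $F$ is acyclic, then $\nu'=0$ is good. Every vector $([n]_a,[-n]_b)$ has sum $0$, so it is good by Lemma 6(2). Lemma 6(1) completes the proof. ∎

### Proof of Theorem 3

**Necessity.** We have $V\otimes\mathbb C(\lambda)=\bigoplus_cU_c$, where $U_c$ is a vector space over $\mathbb C(X_c)$. Its dimension $l_c$ is positive because $V$ is faithful. Completing at $P\in X_c$ gives $a_P+b_P=l_c$.

The splitting (S2) is stable under the idempotents of $A\otimes\mathbb C(\lambda)$, so Lemma 5 applies to $U_c$. It gives $N_c^+/N_+=N_c^-/N_-$. Since $N_c^++N_c^->0$, condition 2 follows.

**Sufficiency.** *Step 1: ordering the points.* By condition 2, $N_c^+=\alpha d_c$ and $N_c^-=\beta d_c$ for some positive integers $\alpha,\beta,d_c$. Put $d=\sum_c d_c$, $N_+=\alpha d$ and $N_-=\beta d$.

Colour $\mathbb Z$ with period $d$, using colour $c$ exactly $d_c$ times per period. An interval of length $N_\pm$ then contains $N_c^\pm$ integers of colour $c$. So there are $N_\pm$-periodic maps $\pi^\pm:\mathbb Z\to\mathcal P$ with these properties:

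- in one period, $\pi^+$ takes the value $P$ exactly $k_Pa_P$ times, and $\pi^-$ takes it exactly $k_Pb_P$ times;
- if $n$ has colour $c$, then both $\pi^+(n)$ and $\pi^-(n)$ lie on $X_c$.

Define $h_P^\pm:\mathbb Z\to\mathbb Z$ by $h^\pm_P(0)=0$, with $h_P^\pm(n+1)-h^\pm_P(n)$ equal to $1$ if $\pi^\pm(n)=P$ and to $0$ otherwise. For $P\in X_c$ put
$$\nu_P(n)=\big([h_P^+(n)]_{a_P},\ [-h_P^-(n)]_{b_P}\big)\in\mathbb Z^{l_c},$$
omitting a block of length zero. The second property gives
$$\sum_{P\in X_c}|\nu_P(n)|=0\qquad\text{for all }c\text{ and }n.\tag{8}$$

*Step 2: the sheaves.* On $X_c$, of genus $g_c$, choose a line bundle $\mathcal M_c$ of degree $g_c-1$ such that $\mathcal M_c(D)$ is acyclic for every divisor $D$ of degree zero supported on $\mathcal P\cap X_c$. For $g_c=0$ take $\mathcal O(-1)$. For $g_c>0$ it suffices to avoid countably many translates of the theta divisor. Put $F_c=\mathcal M_c^{\oplus l_c}$.

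We claim that every $\nu(n)$ is good for $F_c$. Write $|\nu_P(n)|=q_Pl_c+i_P$ with $0\le i_P<l_c$, and start from the vectors $(q_P,\dots,q_P)$. Go through the points $P\in X_c$ in turn, adding $1$ to $i_P$ cyclically consecutive coordinates. At each point, start just after the last coordinate used so far.

This gives level vectors $\nu_P'$ with $|\nu'_P|=|\nu_P(n)|$. By (8), $\sum_P i_P=-l_c\sum_P q_P$, so $\sum_P\nu_P'=0$ in $\mathbb Z^{l_c}$. For frames compatible with the direct sum, $F_c(v,\nu')$ is then a sum of bundles $\mathcal M_c(D)$ with $\deg D=0$. It is acyclic, and Lemma 6(2) proves the claim.

By Lemma 6(1), choose frames $v$ that make all the sheaves $F_c(v,\nu(n))$ acyclic.

*Step 3: the datum.* Let $V=\bigoplus_cH^0(X_c\setminus\mathcal P,F_c)$. It is a faithful $A$-module because $A$ is reduced, and it is finite and torsion-free over $\mathbb C[\lambda]$.

At each $P$, assign the $\mathbb C((z_P))$-span of the first $a_P$ frame vectors to $W^+$, and that of the last $b_P$ to $W^-$. Let $\Lambda_n=\Lambda_n^+\oplus\Lambda_n^-$ be the sum of the completed stalks of the sheaves $F_c(v,\nu(n))$ at the points of $\mathcal P$.

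The definition of $h_P^\pm$ and the first property of $\pi^\pm$ give (S3). Acyclicity gives (S4), by (6). Theorem 1 now provides the realization. ∎

In this construction each $\Lambda_n^\pm$ is a direct sum of $\mathbb C[[z_P]]$-modules. We use this below.

## 6. Proof of Theorem 4

### 6.1. Necessity

Write the characteristic polynomial of $B$ on $V\otimes\mathbb C(E)$ as $\prod_\mu R_\mu^\mu$, with the $R_\mu$ squarefree and pairwise coprime. Put $U=\ker R_\mu(B)^\mu$.

Since $B$ preserves $W^\pm$, Lemma 5 applies to $U$. The roots of $R_\mu$ are the eigenvalues with $a+b=\mu$. Hence
$$\dim U^+=n_+\sum_{a+b=\mu}a\,s(a,b),\qquad\dim U^-=n_-\sum_{a+b=\mu}b\,s(a,b).$$
Dividing by $N_\pm=r_\pm n_\pm$ gives (4).

### 6.2. Existence

For each $\mu$ for which the sums in (4) are nonzero, take a copy $X_\mu$ of $\mathbb P^1$. For each $(a,b)$ with $a+b=\mu$, mark $s(a,b)$ points on it and label them $(a_P,b_P)=(a,b)$. Let $A$ be the ring of regular functions on the disjoint union of the $X_\mu$ with the marked points removed. Choose $\lambda\in A$ with a simple pole at every marked point.

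By (4), Theorem 3 applies. Take the realization built in its proof. By (2), $L_\lambda$ has order $(r_+,r_-)$.

Put $(n_P,m_P)=(n_+,m_+)$ if $a_P>0$, and $(n_P,m_P)=(n_-,m_-)$ if $b_P>0$. This is consistent by (3). Principal parts on $\mathbb P^1$ can be prescribed freely. So we can choose $E,w\in A$ with poles of exact orders $n_P,m_P$ at each $P$, such that the numbers
$$\kappa_P=(w^{n_P}/E^{m_P})(P)$$
are pairwise distinct.

At $P$, the functions $E$ and $w$ differ from $\lambda^{n_P}$ and $\lambda^{m_P}$ by units of $\mathbb C[[z_P]]$. These units preserve the lattices. By (1), $L=L_E$ and $B=L_w$ are regular of the required orders.

Consider multiplication by $w$ on $\mathbb C((z_P))$, which has dimension $n_P$ over $\mathbb C((E^{-1}))$. Since $\gcd(n_P,m_P)=1$, it has $n_P$ distinct eigenvalues. Their leading terms are $cE^{m_P/n_P}$ with $c^{n_P}=\kappa_P$. Different points therefore give different eigenvalues. Those coming from $P$ have multiplicity $a_P$ on $W^+$ and $b_P$ on $W^-$. So $(L,B)$ has type $s$.

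The same computation shows that $w$ has simple spectrum on the algebra $A\otimes_{\mathbb C[E]}\mathbb C(E)$, and so generates it. Thus there are polynomials $q\ne0$ and $h$ with
$$q(E)\,\lambda=h(E,w).\tag{9}$$

### 6.3. Irreducibility

Assume $n_\pm,m_\pm\ge3$. In §6.2 we can then choose $E$ and $w$ in the ideal $\lambda(\lambda-1)A$, by prescribing principal parts of orders $n_P-2$ and $m_P-2$ for the cofactors. We now conjugate the pair to an irreducible one of the same type.

**The transformation.** Put $J=L_\lambda$. Choose nowhere vanishing sequences $\xi,\eta$ with
$$\sum_mJ_{nm}\xi_m=0,\qquad\sum_n\eta_nJ_{nm}=\eta_m.$$
They exist because a solution of either recurrence can be prescribed freely on any $r_++r_-$ consecutive sites. One only has to avoid countably many hyperplanes in the solution space.

From now on, sequences denote multiplication operators. Let $\nabla=1-T^{-1}$. The band matrix $J\xi$ has zero row sums, and $\eta(J-1)$ has zero column sums. Taking partial sums gives $H,H'\in\mathcal D$ with
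$$J\xi=H\nabla,\qquad\eta(J-1)=\nabla H'.$$

Put $\rho_m=\sum_k\eta_kH_{km}$. Choose $\sigma$ with $\sigma_n-\sigma_{n-1}=\xi_n\eta_n$. Fix its additive constant so that $\sigma_n\ne0$ and $\sigma_{n-1}+\rho_n\ne0$ for all $n$. With $\sigma'_n=\sigma_{n-1}$, we have the operator identity $\nabla\sigma=\sigma'\nabla+\xi\eta$.

Let $\mathcal D_+$ and $\mathcal D_-$ be the rings of formal series $\sum u_pT^p$ with $p$ bounded above and below, respectively. They act on $W^+$ and $W^-$, respectively, and $\nabla$ is invertible in both. In either ring define
$$G=\frac\xi\sigma\,\nabla^{-1}\sigma'\,\nabla\,\xi^{-1}.$$
The operator identity gives
$$G=1-\frac\xi\sigma\nabla^{-1}\eta,\qquad G^{-1}=1+\xi\,\nabla^{-1}\frac{\eta}{\sigma'}.$$
Consequently
$$G(J-1)=J-1-\frac\xi\sigma H',\qquad JG^{-1}=J+H\frac\eta{\sigma'}.\tag{10}$$
Both right sides lie in $\mathcal D$ and do not depend on the choice of $\mathcal D_\pm$.

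The operators $L$ and $B$ have the form $(J-1)L_fJ$. By (10),
$$L'=GLG^{-1},\qquad B'=GBG^{-1}$$
are commuting elements of $\mathcal D$, the same in both rings. In each ring, the product formula shows that $G$ has extreme term $uT^0$ with $u$ nowhere zero. So $L'$ and $B'$ are regular, with the same orders as $L$ and $B$. Also, $G$ continuously intertwines the two pairs on $W^+$ and on $W^-$. Hence $(L',B')$ has type $s$.

**The new pair is irreducible.** Work in $\mathcal D_+$, where $\nabla^{-1}=\sum_{k\ge0}T^{-k}$, and put $J'=G\,(JG^{-1})$. When $n-m$ exceeds the band width of $JG^{-1}$, formula (10) gives
$$J'_{nm}=-\frac{\xi_n}{\sigma_n}\sum_k\eta_k\,(JG^{-1})_{km}=-\frac{\xi_n\eta_m}{\sigma_n}\Big(1+\frac{\rho_m}{\sigma_{m-1}}\Big)\ne0.\tag{11}$$

Suppose a proper nonempty set $S$ violates irreducibility. Let $(N_+,N_-)$ be the order of $L'$. Regularity gives $S+N_+\subset S$ and $S-N_-\subset S$. Since $-N_+=(N_--1)N_+-N_+N_-$, it follows that $S+N_+=S$.

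Let $W_S\subset W^+$ be the space of series supported on $S$. It is stable under $L'$ and $B'$. Because $S+N_+=S$, triangular recursion shows that $q(L')$ maps $W_S$ onto itself. By (9), $q(L')J'=h(L',B')$. So $W_S$ is stable under $J'$.

Now fix $n\in S$. The complement of $S$ is nonempty and periodic, so it contains integers $m$ with $n-m$ arbitrarily large. Stability of $W_S$ gives $J'_{nm}=0$ for these $m$, contradicting (11). This proves Theorem 4. ∎

The Corollary is the separated case of Theorem 4. For the existence part, take for example $n_\pm=3$ and $m_\pm=4$.

## References

- **[Dr]** V. G. Drinfeld, Commutative subrings of certain noncommutative rings, *Funct. Anal. Appl.* 11:1 (1977), 9–12.
- **[GT]** F. Gesztesy, G. Teschl, Commutation methods for Jacobi operators, *J. Differential Equations* 128 (1996), 252–299.
- **[Kr]** I. M. Krichever, Algebraic curves and non-linear difference equations, *Russian Math. Surveys* 33:4 (1978), 255–256.
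- **[KN1]** I. M. Krichever, S. P. Novikov, Holomorphic bundles and scalar difference operators: one-point constructions, *Russian Math. Surveys* 55:1 (2000), 180–181.
- **[KN2]** I. M. Krichever, S. P. Novikov, Holomorphic bundles and commuting difference operators. Two-point constructions, *Russian Math. Surveys* 55:3 (2000), 586–588.
- **[KN3]** I. M. Krichever, S. P. Novikov, Two-dimensionalized Toda lattice, commuting difference operators, and holomorphic bundles, *Russian Math. Surveys* 58:3 (2003), 473–510; arXiv:math-ph/0308019.
- **[MM1]** G. S. Mauleshova, A. E. Mironov, Difference Krichever–Novikov operators, arXiv:1408.0113.
- **[MM2]** G. S. Mauleshova, A. E. Mironov, One-point commuting difference operators of rank one, arXiv:1507.00527; Positive one-point commuting difference operators, arXiv:1810.10717.
- **[Ml]** M. Mulase, Category of vector bundles on algebraic curves and infinite dimensional Grassmannians, *Internat. J. Math.* 1 (1990), 293–342.
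- **[Mu]** D. Mumford, An algebro-geometric construction of commuting operators and of solutions to the Toda lattice equation, Korteweg–de Vries equation and related non-linear equations, *Proc. Int. Symp. on Algebraic Geometry (Kyoto, 1977)*, Kinokuniya, 1978, 115–153.
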